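\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\mathe}{\mathrm{e}}
\newcommand{\mathi}{\mathrm{i}}
\newcommand{\one}{\mathbf 1}
\newcommand{\inj}[1]{\| #1 \|_{\vee}}
\newcommand{\prj}[1]{\| #1 \|_{\wedge}}
\newcommand{\bint}{\beta_{\mathrm{int}}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\title{A low-rank principle for tensor norms and distinguishability}
\author{Claude}
\date{Autonomous unpublished manuscript}

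\begin{document}
\maketitle

\begin{abstract}
We prove that on tensors of bounded rank, all reasonable tensor norms are equivalent, uniformly in the number of factors. If $X_1,\ldots,X_n$ are arbitrary complex normed spaces and $t\in X_1\otimes\cdots\otimes X_n$ is a sum of $k$ elementary tensors, then its projective and injective norms satisfy
$$
\prj{t}\;\le\;(50k)^{3(k-1)}\,\inj{t}.
$$
For the difference of two products of states, we identify the common value up to universal constants by one scalar equation in the factors. The homogenization principle for total variation then follows from convexity, and extends to trace distance, diamond distance and every other reasonable norm.

In quantum channel discrimination, it follows that no strategy, whether adaptive or of indefinite causal order, has more than $131$ times the bias of one simple parallel test making the same calls. The channels may differ from call to call, and the bias may be arbitrarily small. For mixtures with $k$ product components in total, the same holds with a factor depending only on $k$.
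\end{abstract}

\section{Introduction}

The total variation distance between two product measures is not determined, even approximately, by the distances between their marginals. It nevertheless has a good deal of structure. Kontorovich \cite{K26a} proved that replacing every marginal by the average marginal increases it by at most a constant factor. Avital, Kontorovich, Vershynin and Zou \cite{AKVZ} then gave a formula for it up to constants, and He, Myrisiotis, Nie and Wan \cite{HMNW} found a constant-factor surrogate for the trace distance between product quantum states. These arguments use the particular geometry at hand: likelihood ratios for measures, optimal purifications for quantum states. They concern two products rather than two mixtures, and observations rather than devices that can be queried adaptively.

We show that these restrictions can all be removed at once, because the underlying phenomenon is a fact about normed spaces. Let $X_1,\ldots,X_n$ be complex normed spaces. The \emph{injective} and \emph{projective} norms of $t\in X_1\otimes\cdots\otimes X_n$ are
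\[
\inj{t}:=\sup_{\|g_i\|\le1}|(g_1\otimes\cdots\otimes g_n)(t)|,
\qquad
\prj{t}:=\inf\Bigl\{\sum_l\prod_{i=1}^n\|u_{il}\|:\ t=\sum_l\bigotimes_{i=1}^n u_{il}\Bigr\},
\]
where $g_i\in X_i^*$. A norm is \emph{reasonable} if it lies between them. Standard examples are the variation norm of complex measures, the trace norm of operators, and the diamond norm $\|\cdot\|_\diamond$ of maps between matrix algebras. The injective norm records what a single product test can detect, and the projective norm bounds what any test can detect. In general their ratio is exponential in $n$, even for two-dimensional factors \cite{AMH}. Our main result is that on tensors of bounded rank it is bounded.

\begin{theorem}\label{thm:main}
Let $n,k\ge1$ and let $X_1,\ldots,X_n$ be complex normed spaces. If $t\in X_1\otimes\cdots\otimes X_n$ is a sum of $k$ elementary tensors, then
\[
\prj{t}\;\le\;(50k)^{3(k-1)}\,\inj{t}.
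\]
\end{theorem}

The $k$ summands may cancel to any degree. This matters in testing problems, where $t$ is the difference of two hypotheses that may be nearly equal.

For two products, the common value of all the reasonable norms can be written down. Equip a complex normed space $X$ with a functional $\tau$ of norm one, and call $x\in X$ a \emph{state} if $\|x\|=\tau(x)=1$. States form a convex set. Probability measures and density matrices are states, with $\tau$ the total mass and the trace. So are quantum channels under the diamond norm, with $\tau(\Lambda)=\tr\Lambda(\rho_0)$ for a fixed density matrix $\rho_0$. For states $x,y$ and $r\ge0$, put
\begin{equation}\label{eq:M}
M_{x,y}(r):=\max_{z\in\C,\ |z|\le r}\|x+z(y-x)\|-1 .
\end{equation}

\begin{theorem}\label{thm:formula}
Let $x_i,y_i$ be states of $(X_i,\tau_i)$ for $i\in[n]$. Write $\vec x=\bigotimes_i x_i$, $\vec y=\bigotimes_i y_i$, and
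\begin{equation}\label{eq:Delta}
\Delta:=\inf\Bigl\{\delta>0:\ \sum_{i=1}^n M_{x_i,y_i}(1/\delta)\le1\Bigr\}.
\end{equation}
Then
\[
\tfrac1{35}\min\{1,\Delta\}\;\le\;\inj{\vec x-\vec y}\;\le\;\prj{\vec x-\vec y}\;\le\;(\mathe+1)\min\{1,\Delta\}.
\]
\end{theorem}

Our principal application is to the value of adaptivity. An experimenter may call each of $n$ devices once. Device $i$ implements a quantum channel from a finite-dimensional system $\mathcal A_i$ to another, $\mathcal B_i$. Let $J(\Lambda)=\sum_{a,a'}|a\rangle\langle a'|\otimes\Lambda(|a\rangle\langle a'|)$ denote the Choi operator of a linear map $\Lambda$. A \emph{strategy} is a pair of multilinear forms
\[
W_b(\Lambda_1,\ldots,\Lambda_n)=\tr\Bigl[T_b\bigotimes_{i=1}^nJ(\Lambda_i)\Bigr],\qquad T_b\succeq0,\quad b\in\{0,1\},
\]
such that $W_0+W_1=1$ whenever all the $\Lambda_i$ are channels. This is the general model of \cite{BMQ}. It contains all adaptive circuits with quantum memory, in any order of calls, as well as protocols with indefinite causal order. We extend $W_b$ linearly to the tensor product. The \emph{bias} of the strategy between two mixtures $\vec\Phi,\vec\Psi$ of product channels is $|W_1(\vec\Phi)-W_1(\vec\Psi)|$, and $\beta$ denotes the largest bias of any strategy.

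At the other extreme is the \emph{interferometric test}, a form of the Hadamard test. It prepares
\begin{equation}\label{eq:probe-state}
\frac1{\sqrt2}\Bigl(|0\rangle\otimes\bigotimes_{i=1}^n\psi_i+|1\rangle\otimes\bigotimes_{i=1}^n\phi_i\Bigr),
\qquad \psi_i,\phi_i\in\mathcal A_i\otimes\mathcal R_i\ \text{ unit vectors},
\end{equation}
with reference systems $\mathcal R_i\cong\mathcal A_i$, and calls all the devices in parallel. It measures each $\mathcal B_i\otimes\mathcal R_i$ separately in a fixed basis, and finally measures the control qubit in a basis determined by the outcomes. Let $\bint$ be the largest bias of such a test.

\begin{theorem}\label{thm:channels}
\begin{itemize}
\item[$\mathrm{(a)}$] If $\vec\Phi$ and $\vec\Psi$ are mixtures of product channels with $k$ components in total, then
\[
\beta\le(50k)^{3(k-1)}\,\bint .
\]
\item[$\mathrm{(b)}$] If $\vec\Phi=\bigotimes_i\Phi_i$ and $\vec\Psi=\bigotimes_i\Psi_i$, and $\Delta$ is given by \eqref{eq:Delta} in the diamond norm, then
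\[
\tfrac1{70}\min\{1,\Delta\}\le\bint\le\beta\le\tfrac{\mathe+1}2\min\{1,\Delta\}.
\]
In particular, $\beta\le131\,\bint$.
\item[$\mathrm{(c)}$] Let $\Phi\ne\Psi$ be channels and $0<\delta\le\frac12$. The least number of calls needed to distinguish them with bias at least $\delta$ is, up to universal constant factors,
\[
1+\frac1{M_{\Phi,\Psi}(1/\delta)} .
\]
This holds both for general strategies and for parallel ones.
\end{itemize}
\end{theorem}

When the inputs are trivial, part (a) says that mixtures of a few product states cannot hide data: separate measurements of the factors attain the trace distance up to a constant that depends neither on the number of parties nor on their dimensions.

The general homogenization principle is now a short deduction.

\begin{theorem}\label{thm:hom}
Let $x_1,\ldots,x_n,y_1,\ldots,y_n$ be states of one space $(X,\tau)$, with averages $\bar x=\frac1n\sum_ix_i$ and $\bar y=\frac1n\sum_iy_i$. Then
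\[
\Bigl\|\bigotimes_{i=1}^nx_i-\bigotimes_{i=1}^ny_i\Bigr\|_\vee\;\ge\;\frac1{131}\,\prj{\bar x^{\otimes n}-\bar y^{\otimes n}}.
\]
Hence the same inequality holds with any reasonable norm on either side.
\end{theorem}
\begin{proof}
By the triangle inequality, $n\,M_{\bar x,\bar y}(r)\le\sum_iM_{x_i,y_i}(r)$ for every $r$. So averaging does not increase $\Delta$. Apply Theorem~\ref{thm:formula} to both pairs, and note that $35(\mathe+1)<131$.
\end{proof}

For total variation itself, the constant of \cite{K26a} is better than ours, and we do not address the optimal constant. Homogenization does not extend to mixtures (Remark~\ref{rem:limits}).

\subsection*{Related work}

Homogenization was proved for Bernoulli products in \cite{K26b} and for arbitrary measures in \cite{K26a}. The $f$-divergences that satisfy it are characterized in \cite{K26c}. The closest precursor of Theorem~\ref{thm:formula} is the formula of \cite{AKVZ}, which rests on Lata{\l}a's moment theorem \cite{Latala}; see also \cite{Smirnov} for Bernoulli products. For probability densities $p,q$, a pointwise estimate shows that \eqref{eq:M} is of order $\int\min\{r|p-q|,\,r^2(p-q)^2/p\}$, so we recover a formula of the same type. The scalar equation of \cite{AKVZ} can itself be read in terms of $L_1$ norms at imaginary points of the line through $p$ and $q$. Theorem~\ref{thm:channels}(c) extends their weak-detection sample complexity to channels.

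For product quantum states, \cite{HMNW} gives a conic program that approximates the trace distance, with better constants than ours. Its analysis also passes through local measurements. For mixtures of product measures, \cite{FFYZ,BCFM,Fu} study algorithms for approximating total variation.

Adaptive strategies can strictly outperform parallel ones, and indefinite causal order can do better still \cite{BMQ}. Adaptivity can even reduce the error probability to zero when no parallel strategy does \cite{HHLW}, so Theorem~\ref{thm:channels} has no analogue for $1-\beta$. Parallelization in asymmetric testing is studied in \cite{BDSW}, and lower bounds on query complexity through the Bures distance are developed in \cite{Huang}. In metrology, adaptivity gives no asymptotic gain in Fisher information \cite{ZJ,KGAD}. The comparison in Theorem~\ref{thm:channels}(a,b) is of a different kind: it uses exactly the same calls, allows unequal factors, and is uniform in the size of the bias.

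The link between tensor norm ratios and data hiding comes from \cite{LPW,ALPSW}. For real Euclidean tensors of rank two, Eisenmann and Uschmajew \cite{EU} bounded the ratio of the Frobenius and injective norms by $\sqrt{\mathe}$ in every order. The von Neumann inequality of Hartz, Richter and Shalit \cite{HRS}, whose constant depends on the matrix size but not on the number of variables, is similar in spirit to Theorem~\ref{thm:main}. We know of no earlier bound of this kind for arbitrary normed spaces. Our proof borrows random coloring from decoupling theory \cite{dlPG}, and the choice of a maximal term from Wiman--Valiron theory.

\section{Proofs}

In Theorems~\ref{thm:main} and~\ref{thm:formula} we replace each $X_i$ by the span of the finitely many vectors involved. This leaves $\inj{\cdot}$ unchanged, by Hahn--Banach, and can only increase $\prj{\cdot}$. All spaces are therefore finite-dimensional.

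\subsection{Theorems \ref{thm:formula} and \ref{thm:channels}}

The first lemma turns growth of the norms along a complex line into a product test. It is also used for Theorem~\ref{thm:main}.

\begin{lemma}[Product tests from growth]\label{lem:growth}
For $i$ in a finite set, let $x_i$ be a state of $(X_i,\tau_i)$ and let $v_i\in\ker\tau_i$. Suppose that
\[
\sum_i\Bigl(\max_{|z|\le1}\|x_i+zv_i\|-1\Bigr)\ge1 .
\]
Then for every $\kappa\in(0,1)$ there are $f_i\in X_i^*$ with
\[
f_i(x_i)=1,\qquad\prod_i\|f_i\|\le\frac1{1-\kappa},\qquad\kappa\le\sum_i|f_i(v_i)|\le\frac\kappa{1-\kappa}.
\]
\end{lemma}
\begin{proof}
We have $\max_{|z|\le1}\|x_i+zv_i\|=\max_{\|g\|\le1}(|g(x_i)|+|g(v_i)|)$. Choose a maximizer $g_i$, rotated so that $g_i(x_i)=1-s_i\in[0,1]$. The hypothesis reads
\[
A:=\sum_i|g_i(v_i)|\ge1+\sum_is_i .
\]
Put $\theta=\kappa/A\in(0,1)$, so that $\sum_i\theta s_i\le\kappa$, and define
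\[
f_i:=\frac{(1-\theta)\tau_i+\theta g_i}{1-\theta s_i}.
\]
The numerator has norm at most one and takes the value $1-\theta s_i$ at $x_i$. Thus $f_i(x_i)=1$ and $\prod_i\|f_i\|\le(1-\sum_i\theta s_i)^{-1}\le(1-\kappa)^{-1}$. Finally, $f_i(v_i)=\theta g_i(v_i)/(1-\theta s_i)$, where $\theta A=\kappa$ and $1-\kappa\le1-\theta s_i\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Put $v_i=y_i-x_i\in\ker\tau_i$. We may assume that some $v_i\ne0$. The function $M(r)=\sum_iM_{x_i,y_i}(r)$ is continuous, nondecreasing and unbounded, with $M(0)=0$. Hence $R=1/\Delta$ is positive and finite, and $M(R)=1$.

For the upper bound, consider the polynomial $h(z)=\bigotimes_i(x_i+zv_i)$. For $|z|\le R$,
\[
\prj{h(z)}\le\prod_i\bigl(1+M_{x_i,y_i}(R)\bigr)\le\mathe .
\]
If $R\ge1$, the Schwarz lemma, applied after composing $h(z)-h(0)$ with a functional of norm one, gives $\prj{h(1)-h(0)}\le(\mathe+1)/R$. If $R<1$, use $\prj{\vec x-\vec y}\le2$.

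For the lower bound, let $r=\max\{1,R\}$, so that $M(r)\ge1$. Apply Lemma~\ref{lem:growth} to the vectors $rv_i$ with $\kappa=\frac15$. Writing $b_i=f_i(v_i)$ and $b=\sum_i|b_i|$, we get $\frac1{5r}\le b\le\frac1{4r}\le\frac14$. By Lemma~\ref{lem:scalar}, there is a set $I\subseteq[n]$ with
\[
\Bigl|\prod_{i\in I}(1+b_i)-1\Bigr|\ge\frac b\pi-(\mathe^b-1-b)\ge\Bigl(\frac1\pi-0.137\Bigr)b\ge0.18\,b .
\]
The left side is the modulus of the value of $\bigotimes_{i\in I}f_i\otimes\bigotimes_{i\notin I}\tau_i$ at $\vec y-\vec x$. Since every $\|f_i\|\ge1$, we have $\prod_{i\in I}\|f_i\|\le\frac54$. Therefore
\[
\inj{\vec x-\vec y}\ge\frac45\cdot\frac{0.18}{5r}\ge\frac1{35r}=\frac{\min\{1,\Delta\}}{35}.\qedhere
\]
\end{proof}

For channels, $X_i$ is the space of all linear maps from operators on $\mathcal A_i$ to operators on $\mathcal B_i$, with the diamond norm. We use two standard facts.
\begin{itemize}
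\item[(D1)] $\|\Lambda\|_\diamond=\max\bigl|\tr[U(\Lambda\otimes\mathrm{id})(|\psi\rangle\langle\phi|)]\bigr|$, the maximum being over unitaries $U$ and unit vectors $\psi,\phi$, with a reference system isomorphic to the input \cite[Section~3.3]{Watrous}.
\item[(D2)] If $\|\Lambda\|_\diamond\le1$, then $\Lambda(\rho)=\sum_sK_s\rho L_s^*$ with $\sum_sK_s^*K_s\preceq I$ and $\sum_sL_s^*L_s\preceq I$. This is the factorization theorem for completely bounded maps \cite[Theorem~8.4]{Paulsen}, applied to the adjoint of $\Lambda$.
\end{itemize}

\begin{lemma}[Strategies lie between the two norms]\label{lem:strategies}
Every strategy satisfies $|W_0(t)|+|W_1(t)|\le\prj{t}$ for all tensors $t$. If $t=\vec\Phi-\vec\Psi$ is a difference of mixtures of product channels, then
\[
\tfrac12\inj{t}\le\bint\le\beta\le\tfrac12\prj{t}.
\]
\end{lemma}
\begin{proof}
For the first claim it suffices to take $t=\bigotimes_i\Lambda_i$ with $\|\Lambda_i\|_\diamond\le1$. Factor each $\Lambda_i$ as in (D2), and put $\mathcal K_i(\rho)=\sum_sK_{is}\rho K_{is}^*$ and $\mathcal L_i(\rho)=\sum_sL_{is}\rho L_{is}^*$. The Choi operator of $\rho\mapsto K\rho L^*$ is $|K\rangle\langle L|$, where $|K\rangle=\sum_a|a\rangle\otimes K|a\rangle$. Since $T_b\succeq0$, Cauchy--Schwarz gives
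\[
|W_b(t)|^2\le W_b(\mathcal K_1,\ldots,\mathcal K_n)\,W_b(\mathcal L_1,\ldots,\mathcal L_n).
\]
The maps $\mathcal K_i,\mathcal L_i$ can be completed to channels by adding completely positive maps, which only increases the right side. Thus $|W_b(t)|\le\sqrt{p_bq_b}$ for two probability vectors $p,q$ on $\{0,1\}$, and $\sum_b\sqrt{p_bq_b}\le1$.

Now let $t=\vec\Phi-\vec\Psi$. Then $W_0(t)=-W_1(t)$, so $\beta\le\frac12\prj{t}$. By (D1), the unit ball of $X_i^*$ is the closed convex hull of the functionals
\[
g_i(\Lambda)=\tr\bigl[U_i(\Lambda\otimes\mathrm{id})(|\psi_i\rangle\langle\phi_i|)\bigr].
\]
Hence $\inj{t}=\re g(t)$ for some product $g=\bigotimes_ig_i$ of such functionals. Prepare \eqref{eq:probe-state} and call the devices. Measure each $\mathcal B_i\otimes\mathcal R_i$ in an eigenbasis of $U_i$, and let $\omega$ be the product of the observed eigenvalues. Then measure $\omega|1\rangle\langle0|+\bar\omega|0\rangle\langle1|$ on the control qubit, and accept on the outcome $+1$. With $U=\bigotimes_iU_i$, this procedure measures the observable $|1\rangle\langle0|\otimes U+|0\rangle\langle1|\otimes U^*$. Its mean under $\vec\Phi$ is $\re g(\vec\Phi)$, and likewise for $\vec\Psi$. The bias is therefore $\frac12\re g(t)=\frac12\inj{t}$.
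\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:channels}]
Parts (a) and (b) follow from Lemma~\ref{lem:strategies}, combined with Theorems~\ref{thm:main} and~\ref{thm:formula} respectively.

For (c), write $M=M_{\Phi,\Psi}(1/\delta)$ and $\Lambda_z=\Phi+z(\Psi-\Phi)$. Suppose that $nM\le\frac1{10}$. Given a strategy with $n$ calls, let $p(z)=W_1(\Lambda_z,\ldots,\Lambda_z)=\sum_lp_lz^l$. The polynomial identity $W_0(\Lambda_z,\ldots,\Lambda_z)=1-p(z)$ holds on $[0,1]$, hence everywhere. By Lemma~\ref{lem:strategies},
\[
|p(z)|+|1-p(z)|\le(1+M)^n\le\mathe^{1/10}\qquad(|z|\le1/\delta).
\]
So $p(z)$ lies in an ellipse with foci $0$ and $1$, and $|\im p(z)|\le\frac12\sqrt{\mathe^{1/5}-1}<\frac14$. Taking Fourier coefficients of $\im p$ on $|z|=1/\delta$ gives $|p_l|<\frac12\delta^l$ for $l\ge1$. The bias is then $|p(1)-p(0)|<\frac{\delta}{2(1-\delta)}\le\delta$. Thus bias $\delta$ requires $nM>\frac1{10}$, as well as $n\ge1$. In particular $M>0$, since enough calls distinguish $\Phi$ from $\Psi$.

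Conversely, take $n=\lceil1/M\rceil$. Since $M_{\Phi,\Psi}$ is convex and vanishes at zero, we have $nM_{\Phi,\Psi}(r)>1$ for $r>1/\delta$, so $\Delta\ge\delta$. By (b), a parallel test has bias at least $\delta/70$. Now use the inequality $\TV(P^{\otimes m},Q^{\otimes m})\ge c\min\{1,\sqrt m\,\TV(P,Q)\}$ of \cite{K25}, where $c>0$ is universal. It shows that a bounded number of independent repetitions raises the bias to $\min\{c,\delta\}$. If $\delta>c$, a further bounded number of repetitions raises it to $\frac12$, by Hoeffding's inequality.
\end{proof}

\begin{remark}
Replacing the disc in \eqref{eq:M} by the four points $\pm r,\pm\mathi r$ changes $\Delta$ by a factor of at most $\sqrt2$. Upper bounds on the diamond norm are semidefinite constraints \cite{WatrousSDP}. Hence $\beta$ in part (b) is given, up to a universal factor, by a semidefinite program of size linear in $n$ and polynomial in the local dimensions.
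\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

Let $K_k\in[1,\infty]$ be the least constant such that $\prj{t}\le K_k\inj{t}$ for all $n$, all spaces, and all sums $t$ of at most $k$ elementary tensors. Clearly $K_1=1$. Theorem~\ref{thm:main} follows by induction from a recursive form of the statement.

\begin{theorem}\label{thm:recursion}
For every $k\ge2$,
\[
K_k\le\max\Bigl\{(50k)^3K_{k-1},\ \max_{1\le d<k}(1600k)^dK_{k-d}\Bigr\}.
\]
\end{theorem}

\subsubsection*{High-level proof outline}

We look for a short combination of product tests, acting on some of the coordinates, that retains much of $\prj{t}$ and annihilates some of the $k$ summands exactly. Induction then handles the other coordinates (Lemma~\ref{lem:eliminate}). Exactness is needed because the summands may be far larger than their sum.

If two summands are well separated in one coordinate, such a test is easy to find. Otherwise we take a maximal block $S$ of coordinates on which the summands remain close, and expand $t$ around the first summand on $S$. Lemmas~\ref{lem:linear} and~\ref{lem:expansion} bound the term of degree $d$ by a quantity $m_d$ built from $d$ linear tests on disjoint parts of $S$. We choose $d$ to maximize $(100k)^dm_d$. Lemma~\ref{lem:maximal} shows that for this $d$, the linear tests can be replaced by actual product tests, shifted so that each annihilates one summand. If the maximum is at $d=0$, the maximality of $S$ supplies the separation we need.

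\medskip
For $S\subseteq[n]$ and a functional $\varphi$ on $\bigotimes_{i\in S}X_i$, let $t[\varphi]\in\bigotimes_{i\notin S}X_i$ be the contraction of $t$ with $\varphi$. If $S=[n]$ this is a scalar, and both norms mean its modulus. Define
\[
\cost(\varphi):=\inf\Bigl\{\sum_l\prod_{i\in S}\|g_{il}\|:\ \varphi=\sum_l\bigotimes_{i\in S}g_{il}\Bigr\}.
\]
Cost is subadditive, and submultiplicative under tensor products on disjoint sets.

\begin{lemma}[Elimination]\label{lem:eliminate}
Let $t=\sum_{j=1}^k\lambda_j\bigotimes_{i=1}^nu_{ij}$. If $\varphi$ vanishes at $\bigotimes_{i\in S}u_{ij}$ for $d$ values of $j$, where $1\le d<k$, then
\[
\prj{t[\varphi]}\le K_{k-d}\,\cost(\varphi)\,\inj{t}.
\]
\end{lemma}
\begin{proof}
The tensor $t[\varphi]$ is a sum of at most $k-d$ elementary tensors, and $\inj{t[\varphi]}\le\cost(\varphi)\inj{t}$ by the definition of the injective norm.
\end{proof}

Now fix a state $x_i$ of $(X_i,\tau_i)$ for each $i$. For $B\subseteq[n]$, write $\tau_B=\bigotimes_{i\in B}\tau_i$ and $V_B=\bigoplus_{i\in B}\ker\tau_i$. A \emph{probe on $B$} is a family $f=(f_i)_{i\in B}$ of functionals with
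\[
f_i(x_i)=1,\qquad\prod_{i\in B}\|f_i\|\le2 .
\]
We also write $f$ for $\bigotimes_{i\in B}f_i$. Probes on $B$ form a compact set. Since $\|f_i\|\ge1$, a probe remains a probe when restricted to a subset, or when extended to a larger set by the $\tau_i$. For $v\in V_B$, define
\[
|v|_B:=\max_{f\text{ a probe on }B}\Bigl|\sum_{i\in B}f_i(v_i)\Bigr|,
\qquad
L_B(v):=\sum_{i\in B}v_i\otimes\bigotimes_{i'\in B\setminus\{i\}}x_{i'},
\]
with each factor in its own position. Families indexed by a larger set are first restricted to $B$. The definition shows that $|v|_B$ is nondecreasing in $B$, and that
\begin{equation}\label{eq:increment}
|v|_{B\cup\{i\}}\le|v|_B+2\|v_i\| .
\end{equation}

\begin{lemma}[The linear term]\label{lem:linear}
For $v\in V_B$ and every probe $f$ on $B$,
\[
\sum_{i\in B}|f_i(v_i)|\le\pi|v|_B
\qquad\text{and}\qquad
\prj{L_B(v)}\le18\,|v|_B .
\]
Moreover, $|\cdot|_B$ is a norm on $V_B$.
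\end{lemma}
\begin{proof}
The first inequality follows by restricting $f$ to the subset given by Lemma~\ref{lem:scalar}(a). For the second, suppose that $|v|_B<\frac1{2\pi}$. Then
\[
\sum_{i\in B}\Bigl(\max_{|z|\le1}\|x_i+zv_i\|-1\Bigr)<1,
\]
since otherwise Lemma~\ref{lem:growth} with $\kappa=\frac12$ would give a probe with $\sum_i|f_i(v_i)|\ge\frac12>\pi|v|_B$. The polynomial $\bigotimes_{i\in B}(x_i+zv_i)$ therefore has projective norm at most $\mathe$ on the unit disc. Its derivative at zero is $L_B(v)$, so Cauchy's estimate gives $\prj{L_B(v)}\le\mathe$. By homogeneity, $\prj{L_B(v)}\le2\pi\mathe|v|_B\le18|v|_B$ for all $v$. Finally, contracting $L_B(v)$ with $\tau_{B\setminus\{i\}}$ recovers $v_i$, so $|v|_B=0$ forces $v=0$.
\end{proof}

In the next two lemmas, $k\ge2$ and
\[
\sigma:=\frac1{2000k^2},\qquad\Theta:=100k .
\]
We fix $S\subseteq[n]$ and a tensor of the form
\begin{equation}\label{eq:local}
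t=\sum_{j=1}^k\lambda_j\Bigl(\bigotimes_{i\in S}(x_i+v_{ij})\Bigr)\otimes w_j,
\qquad
v_j=(v_{ij})_{i\in S}\in V_S,\qquad|v_j|_S\le\sigma,
\end{equation}
where $w_j\in\bigotimes_{i\notin S}X_i$. Regard $\C^k$ as an algebra under coordinatewise multiplication, with unit $\one$, and equip it with the seminorm
\[
p(a):=\Bigl\|\sum_{j=1}^k\lambda_j\,a(j)\,w_j\Bigr\|_\wedge .
\]
To a probe $f$ on $B\subseteq S$ we associate two elements of $\C^k$:
\[
\ell_f(j):=\sum_{i\in B}f_i(v_{ij}),\qquad G_f(j):=\prod_{i\in B}\bigl(1+f_i(v_{ij})\bigr).
\]
Thus $G_f(j)$ is the value of $f$ at $\bigotimes_{i\in B}(x_i+v_{ij})$, while $\tau_B$ takes the value one there. Lemma~\ref{lem:linear} gives $\sum_i|f_i(v_{ij})|\le4\sigma$, and so Lemma~\ref{lem:scalar}(b) yields
\begin{equation}\label{eq:G}
|G_f(j)-1|\le5\sigma,\qquad|G_f(j)-1-\ell_f(j)|\le16\sigma^2 .
\end{equation}
Finally, put $m_0:=p(\one)=\prj{t[\tau_S]}$, and for $d\ge1$,
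\[
m_d:=\max\bigl\{p(\ell_{f^1}\cdots\ell_{f^d}):\ f^1,\ldots,f^d\text{ probes on pairwise disjoint subsets of }S\bigr\}.
\]
Empty subsets are allowed and contribute $\ell_f=0$. Hence $m_d=0$ for $d>|S|$.

\begin{lemma}[Expansion by degree]\label{lem:expansion}
In the setting \eqref{eq:local}, $\ \prj{t}\le2\max_{d\ge0}\Theta^dm_d$.
\end{lemma}
\begin{proof}
Multiplying out \eqref{eq:local} gives $t=\sum_{d\ge0}t_d$, where
\[
t_d=\sum_{\substack{I\subseteq S\\|I|=d}}\ \sum_{j=1}^k\lambda_j\Bigl(\bigotimes_{i\in I}v_{ij}\otimes\bigotimes_{i\in S\setminus I}x_i\Bigr)\otimes w_j .
\]
We have $\prj{t_0}\le m_0$. For $d\ge1$, color $S$ uniformly at random with $d$ colors, and let $B_1,\ldots,B_d$ be the color classes. By Lemma~\ref{lem:color},
\begin{equation}\label{eq:decoupled}
t_d=\frac{d^d}{d!}\,\E\sum_{j=1}^k\lambda_j\,L_{B_1}(v_j)\otimes\cdots\otimes L_{B_d}(v_j)\otimes w_j .
\end{equation}
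Fix the coloring. For each color $c$, the restrictions of $v_1,\ldots,v_k$ span a subspace of $(V_{B_c},|\cdot|_{B_c})$ of dimension at most $k$. Choose an Auerbach basis $(\xi_{c,s})_s$ of this subspace (Lemma~\ref{lem:auerbach}), and write
\[
v_j|_{B_c}=\sum_sa_{c,s}(j)\,\xi_{c,s},\qquad|\xi_{c,s}|_{B_c}=1 .
\]
The coordinate functionals extend to $V_{B_c}$ with norm one. By the definition of $|\cdot|_{B_c}$, its dual unit ball is the absolutely convex hull of the functionals $v\mapsto\sum_if_i(v_i)$, with $f$ a probe on $B_c$. Hence $a_{c,s}\in\C^k$ is an absolutely convex combination of the corresponding vectors $\ell_f$, and
\[
p(a_{1,s_1}\cdots a_{d,s_d})\le m_d\qquad\text{for all }s_1,\ldots,s_d .
\]
The sum over $j$ in \eqref{eq:decoupled} equals
\[
\sum_{s_1,\ldots,s_d}L_{B_1}(\xi_{1,s_1})\otimes\cdots\otimes L_{B_d}(\xi_{d,s_d})\otimes\sum_{j=1}^k\lambda_j\,(a_{1,s_1}\cdots a_{d,s_d})(j)\,w_j .
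\]
By Lemma~\ref{lem:linear}, its projective norm is at most $(18k)^dm_d$. Since $d^d/d!\le\mathe^d$ and $18\mathe<50$, we obtain $\prj{t_d}\le2^{-d}\Theta^dm_d$. Summing over $d$ proves the claim.
\end{proof}

\begin{lemma}[Realizing the maximal term]\label{lem:maximal}
In the setting \eqref{eq:local}, suppose that $\Theta^dm_d$ attains its maximum at some $d\ge1$, with $m_d>0$. Then $d<k$, and there is a functional $\varphi$ on $\bigotimes_{i\in S}X_i$ that vanishes at $\bigotimes_{i\in S}(x_i+v_{ij})$ for $j=1,\ldots,d$ and satisfies
\[
\cost(\varphi)\le4^d,\qquad\prj{t[\varphi]}\ge\tfrac12m_d .
\]
\end{lemma}
\begin{proof}
The choice of $d$ means that
\begin{equation}\label{eq:central}
m_{d'}\le\Theta^{d-d'}m_d\qquad\text{for all }d'\ge0 .
\end{equation}
Let $f^1,\ldots,f^d$ be probes on disjoint sets $B_1,\ldots,B_d$ that attain $m_d$, and abbreviate $\ell_c=\ell_{f^c}$ and $G_c=G_{f^c}$. Put $q=\min\{d,k\}$, and for $c\le q$ define
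\[
H_c:=G_c-G_c(c)\,\one .
\]
The $c$th coordinate of $H_c$ is zero. We claim that
\begin{equation}\label{eq:replace}
p\bigl(H_1\cdots H_q\,\ell_{q+1}\cdots\ell_d\bigr)\ge\tfrac12m_d .
\end{equation}

Expand $H_c=\sum_{r\ge0}E_{c,r}$, where $E_{c,0}=(1-G_c(c))\one$ and, for $r\ge1$,
\[
E_{c,r}(j)=\sum_{\substack{I\subseteq B_c\\|I|=r}}\ \prod_{i\in I}f^c_i(v_{ij}).
\]
Then $E_{c,1}=\ell_c$. By \eqref{eq:G}, $E_{c,0}$ is a multiple of $\one$ with coefficient of modulus at most $5\sigma$. For $r\ge2$, Lemma~\ref{lem:color} shows that $E_{c,r}$ is $r^r/r!$ times an average of products of $r$ vectors $\ell_f$, where the probes $f$ are restrictions of $f^c$ to disjoint subsets of $B_c$. Set $\gamma_0=5\sigma$, $\gamma_1=1$, and $\gamma_r=\mathe^r$ for $r\ge2$. The sets $B_c$ are disjoint, so the definition of $m_{d'}$ and \eqref{eq:central} give
\[
p\bigl(E_{1,r_1}\cdots E_{q,r_q}\,\ell_{q+1}\cdots\ell_d\bigr)
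\le\Bigl(\prod_{c=1}^q\gamma_{r_c}\Bigr)m_{d+\sum_c(r_c-1)}
\le m_d\prod_{c=1}^q\gamma_{r_c}\Theta^{1-r_c}.
\]
Next,
\[
\sum_{r\ne1}\gamma_r\Theta^{1-r}=5\sigma\Theta+\frac{\mathe^2}{\Theta-\mathe}\le\frac1{4k}+\frac{0.077}k\le\frac1{3k}.
\]
The term with all $r_c=1$ has seminorm exactly $m_d$. All the other terms together have seminorm at most
\[
m_d\Bigl[\Bigl(1+\frac1{3k}\Bigr)^q-1\Bigr]\le(\mathe^{1/3}-1)\,m_d\le\tfrac12m_d .
\]
This proves \eqref{eq:replace}.

If $d\ge k$, then $q=k$ and $H_1\cdots H_k=0$, because every coordinate vanishes in some factor. This contradicts \eqref{eq:replace}, so $q=d<k$. Define
\[
\varphi:=\bigotimes_{c=1}^d\bigl(f^c-G_c(c)\,\tau_{B_c}\bigr)\otimes\tau_{S\setminus(B_1\cup\cdots\cup B_d)} .
\]
Each of the first $d$ factors has cost at most $2+(1+5\sigma)\le4$. The value of $\varphi$ at $\bigotimes_{i\in S}(x_i+v_{ij})$ is $(H_1\cdots H_d)(j)$, which is zero for $j\le d$. Finally, $\prj{t[\varphi]}=p(H_1\cdots H_d)\ge\frac12m_d$.
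\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}]
Let $t=\sum_{j=1}^k\lambda_j\bigotimes_iu_{ij}\ne0$, with all $u_{ij}$ of norm one and $X_i=\operatorname{span}\{u_{i1},\ldots,u_{ik}\}$. Put $x_i=u_{i1}$, and choose $\tau_i$ of norm one with $\tau_i(x_i)=1$. Write
\[
u'_{ij}:=u_{ij}-\tau_i(u_{ij})\,x_i\in\ker\tau_i .
\]

\paragraph{Case I: $\|u'_{ij}\|\ge\sigma/8$ for some $i,j$.}
Choose $g\in X_i^*$ of norm one with $g(u'_{ij})=\|u'_{ij}\|$, and set $\varphi=(g-g(x_i)\tau_i)/\|u'_{ij}\|$. Then
\[
\varphi(u_{i1})=0,\qquad\varphi(u_{ij})=1,\qquad\|\varphi\|\le16/\sigma .
\]
Let $(\xi_s)$ be an Auerbach basis of $X_i$ with coordinate functionals $(g_s)$, so that $t=\sum_s\xi_s\otimes t[g_s]$, with at most $k$ terms. Split
\[
g_s=g_s(u_{ij})\,\varphi+\bigl(g_s-g_s(u_{ij})\,\varphi\bigr).
\]
The first part vanishes at $u_{i1}$ and the second at $u_{ij}$. Their norms add up to at most $1+32/\sigma$. By Lemma~\ref{lem:eliminate},
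\[
\prj{t}\le k(1+64000k^2)K_{k-1}\inj{t}\le(50k)^3K_{k-1}\inj{t}.
\]

\paragraph{Case II: $\|u'_{ij}\|<\sigma/8$ for all $i,j$.}
Then $|\tau_i(u_{ij})|\ge\frac12$, and we may write $u_{ij}=\tau_i(u_{ij})(x_i+v_{ij})$ with
\[
v_{ij}\in\ker\tau_i,\qquad\|v_{ij}\|\le\sigma/4,\qquad v_{i1}=0 .
\]
Absorb the scalars into the $\lambda_j$. Let $S\subseteq[n]$ be maximal under inclusion subject to $|v_j|_S\le\sigma$ for all $j$. Then $t$ has the form \eqref{eq:local}. Let $d$ maximize $\Theta^dm_d$. Lemma~\ref{lem:expansion} gives $\prj{t}\le2\Theta^dm_d$, and in particular $m_d>0$.

If $d\ge1$, Lemmas~\ref{lem:maximal} and~\ref{lem:eliminate} show that $d<k$ and
\[
\prj{t}\le4\,\Theta^d\,\prj{t[\varphi]}\le4\,(4\Theta)^dK_{k-d}\inj{t}\le(1600k)^dK_{k-d}\inj{t}.
\]

Suppose now that $d=0$, so that $\prj{t}\le2\prj{t[\tau_S]}$. If $S=[n]$, this is at most $2\inj{t}$. Otherwise, the maximality of $S$ and \eqref{eq:increment} give an index $j$ with $|v_j|_S>\sigma/2$. Choose a probe $f$ on $S$ with $|\ell_f(j)|>\sigma/2$. By \eqref{eq:G},
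\[
|G_f(j)-1|\ge\sigma/2-16\sigma^2\ge\sigma/4 .
\]
Consider the identity
\[
(G_f(j)-1)\,\tau_S=(f-\tau_S)-\bigl(f-G_f(j)\,\tau_S\bigr).
\]
The functional $f-\tau_S$ has cost at most $3$ and annihilates the first summand of $t$, since $G_f(1)=1$. The functional $f-G_f(j)\tau_S$ has cost at most $4$ and annihilates the $j$th summand. By Lemma~\ref{lem:eliminate},
\[
\prj{t}\le2\cdot\frac4\sigma\cdot7\,K_{k-1}\inj{t}=112000k^2K_{k-1}\inj{t}\le(50k)^3K_{k-1}\inj{t}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:limits}
Three examples mark the limits of these results.

\emph{Dependence on $k$.} The unit vector $w=n^{-1/2}\sum_ie_0\otimes\cdots\otimes e_1\otimes\cdots\otimes e_0$ in $(\ell_2^2)^{\otimes n}$, with $e_1$ in position $i$, is a limit of tensors of rank two. It has $\inj{w}^2=(1-1/n)^{n-1}$ \cite{WG}. Every Euclidean unit tensor has $\prj{\cdot}\ge1/\inj{\cdot}$, so taking $m$ copies of $w$ on disjoint sets of factors and letting $n\to\infty$ gives $K_{2^m}\ge\mathe^m$. Thus $K_k$ is superlinear. We do not know its true order, and expect it to be far below our bound.

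\emph{Complex scalars are necessary.} In real $\ell_1^2$, let $x=\frac12(1,1)$ and $y=\frac12(1+n^{-1/2},1-n^{-1/2})$. Testing against the extreme points $(1,\pm1)$ shows that $x^{\otimes n}-y^{\otimes n}$ has real injective norm $n^{-1/2}$. Its $\ell_1$ norm stays bounded away from zero.

\emph{Homogenization fails for three components.} For states $x$ and $y\ne y'$, the mixture $\frac12x\otimes y+\frac12x\otimes y'$ equals the product $x\otimes\frac{y+y'}2$. After each of the three products is homogenized, the two sides differ by $\frac1{16}(y-y')^{\otimes2}\ne0$.
\end{remark}

\subsection{Auxiliary results}

The following facts are classical, and we include the short proofs.

\begin{lemma}\label{lem:scalar}
Let $b_1,\ldots,b_n\in\C$ and $b=\sum_i|b_i|$.
\begin{itemize}
\item[$\mathrm{(a)}$] There is $I\subseteq[n]$ with $|\sum_{i\in I}b_i|\ge b/\pi$.
\item[$\mathrm{(b)}$] For every $I\subseteq[n]$,
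\[
\Bigl|\prod_{i\in I}(1+b_i)-1\Bigr|\le\mathe^b-1,\qquad
\Bigl|\prod_{i\in I}(1+b_i)-1-\sum_{i\in I}b_i\Bigr|\le\mathe^b-1-b .
\]
\end{itemize}
\end{lemma}
\begin{proof}
The mean of $\sum_i\max\{0,\re(\omega b_i)\}$ over $\omega$ on the unit circle is $b/\pi$. For (a), choose $\omega$ attaining at least the mean and take $I=\{i:\re(\omega b_i)>0\}$. For (b), expand the product: the terms of degree $r$ have total modulus at most $b^r/r!$.
\end{proof}

\begin{lemma}\label{lem:color}
Color a finite set $B$ independently and uniformly with $d\ge1$ colors, and let $B_1,\ldots,B_d$ be the color classes. For any vectors $z_I$ indexed by the $d$-element subsets of $B$,
\[
\sum_{|I|=d}z_I=\frac{d^d}{d!}\,\E\sum_{i_1\in B_1}\cdots\sum_{i_d\in B_d}z_{\{i_1,\ldots,i_d\}} .
\]
\end{lemma}
\begin{proof}
A set $I$ occurs in the sum on the right, exactly once, when its elements have distinct colors. This has probability $d!/d^d$.
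\end{proof}

\begin{lemma}[Auerbach]\label{lem:auerbach}
Every finite-dimensional normed space has a basis of unit vectors whose coordinate functionals have norm one.
\end{lemma}
\begin{proof}
Choose unit vectors that maximize the modulus of the determinant, and apply Cramer's rule.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{ALPSW} G. Aubrun, L. Lami, C. Palazuelos, S. Szarek and A. Winter. Universal gaps for XOR games from estimates on tensor norm ratios. arXiv:1809.10616.
\bibitem{AMH} G. Aubrun and A. M\"uller-Hermes. Asymptotic tensor powers of Banach spaces. arXiv:2110.12828.
\bibitem{AKVZ} A. Avital, A. Kontorovich, R. Vershynin and G. Zou. Total variation distance between product distributions: an analytic proxy. arXiv:2609.21049.
\bibitem{BMQ} J. Bavaresco, M. Murao and M. T. Quintino. Strict hierarchy between parallel, sequential, and indefinite-causal-order strategies for channel discrimination. \emph{Phys. Rev. Lett.} 127, 2021.
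\bibitem{BDSW} B. Bergh, N. Datta, R. Salzmann and M. M. Wilde. Parallelization of adaptive quantum channel discrimination in the non-asymptotic regime. arXiv:2206.08350.
\bibitem{BCFM} A. Bhattacharyya, G. Cormode, Y. Fu and K. S. Meel. Total variation distance estimation through domain reduction. arXiv:2609.18707.
\bibitem{dlPG} V. H. de la Pe\~na and E. Gin\'e. \emph{Decoupling: From Dependence to Independence}. Springer, 1999.
\bibitem{EU} H. Eisenmann and A. Uschmajew. Maximum relative distance between real rank-two and rank-one tensors. \emph{Ann. Mat. Pura Appl.} 202, 2023.
\bibitem{FFYZ} W. Feng, Y. Fu, M. Yang and A. Zhang. On computing total variation distance between mixtures of product distributions. arXiv:2605.03839.
\bibitem{Fu} Y. Fu. On deterministically computing total variation distance via zonotope compression. arXiv:2609.24235.
\bibitem{HHLW} A. W. Harrow, A. Hassidim, D. W. Leung and J. Watrous. Adaptive versus nonadaptive strategies for quantum channel discrimination. \emph{Phys. Rev. A} 81, 2010.
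\bibitem{HRS} M. Hartz, S. Richter and O. Shalit. von Neumann's inequality for row contractive matrix tuples. \emph{Math. Z.} 301, 2022.
\bibitem{HMNW} K. He, D. Myrisiotis, J. Nie and Z. Wan. Approximating the trace distance between product quantum states. arXiv:2608.01841.
\bibitem{Huang} Z. Huang, J. J. Meyer, T. Nuradha and M. M. Wilde. Query complexities of quantum channel discrimination and estimation: a unified approach. arXiv:2511.10832.
\bibitem{K25} A. Kontorovich. On the tensorization of the variational distance. \emph{Electron. Commun. Probab.} 30, 2025.
\bibitem{K26b} A. Kontorovich. TV homogenization inequalities. arXiv:2601.04079.
\bibitem{K26a} A. Kontorovich. A homogenization principle for total variation. arXiv:2604.03882.
\bibitem{K26c} A. Kontorovich. A local-to-global principle for $f$-divergence homogenization. arXiv:2610.31164.
\bibitem{KGAD} S. Kurdzia{\l}ek, W. G\'orecki, F. Albarelli and R. Demkowicz-Dobrza\'nski. Using adaptiveness and causal superpositions against noise in quantum metrology. \emph{Phys. Rev. Lett.} 131, 2023.
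\bibitem{LPW} L. Lami, C. Palazuelos and A. Winter. Ultimate data hiding in quantum mechanics and beyond. arXiv:1703.03392.
\bibitem{Latala} R. Lata{\l}a. Estimation of moments of sums of independent real random variables. \emph{Ann. Probab.} 25, 1997.
\bibitem{Paulsen} V. Paulsen. \emph{Completely Bounded Maps and Operator Algebras}. Cambridge University Press, 2002.
\bibitem{Smirnov} G. Smirnov. TV between Bernoulli products, up to constants. arXiv:2609.19222.
\bibitem{WatrousSDP} J. Watrous. Semidefinite programs for completely bounded norms. \emph{Theory Comput.} 5, 2009.
\bibitem{Watrous} J. Watrous. \emph{The Theory of Quantum Information}. Cambridge University Press, 2018.
\bibitem{WG} T.-C. Wei and P. M. Goldbart. Geometric measure of entanglement and applications to bipartite and multipartite quantum states. \emph{Phys. Rev. A} 68, 2003.
\bibitem{ZJ} S. Zhou and L. Jiang. Asymptotic theory of quantum channel estimation. \emph{PRX Quantum} 2, 2021.
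\end{thebibliography}
}

\end{document}
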